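\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\forces}{\Vdash}
\newcommand{\res}{\upharpoonright}
\newcommand{\sm}{\smallsetminus}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Add}{\mathrm{Add}(\omega_1,1)}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\MAp}{\mathrm{MA}^+(\omega_1\mbox{-closed})}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\large Can a Small Closed Forcing Create Kurepa Trees\\
and Destroy Chang's Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
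We construct a model of GCH with no Kurepa trees over which adding one Cohen subset of $\omega_1$ creates a Kurepa tree, and even forces $\diamondsuit^+$. The model can be made to satisfy Chang's Conjecture. A forcing notion of size $\omega_1$ which adds no reals then creates a Kurepa tree if and only if it is nowhere c.c.c. Thus Chang's Conjecture, which survives all c.c.c.\ forcing, can be destroyed by an $\omega_1$-closed forcing of size $\omega_1$. These two results use an inaccessible cardinal and an $\omega_1$-Erd\H{o}s cardinal respectively, and both hypotheses are optimal. From a supercompact cardinal the model can also satisfy $\MAp$. We close with three questions.
\end{quote}

\section{Introduction}

All models below are transitive models of ZFC, and a forcing notion is called {\em small} if it has at most $\omega_1$ conditions. The usual forcing notions for adding a Kurepa tree are not small, since they approximate $\omega_2$ branches. Jin and Shelah [JS] asked whether a small $\omega_1$-preserving forcing can create a Kurepa tree over a model of CH which has none. They proved that over the L\'evy model many small forcing notions fail to do so, among them all those which add no reals. They also built a model in which a certain $\omega$-distributive Aronszajn tree succeeds. Krueger and Stejskalov\'a [KS] replaced this tree by a Suslin tree, answering a question from [JS]. Lambie-Hanson and Stejskalov\'a [LS] obtained such a Suslin tree together with the Guessing Model Property, necessarily without CH. For preservation theorems see [HLS] and [LS].

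In these examples the small forcing is one particular Aronszajn tree, and the ground model is built around that tree. They say nothing about the most familiar small forcing which adds no reals, namely $\Add=\langle 2^{<\omega_1},\supseteq\rangle$ under CH. This forcing is $\omega_1$-closed and adds no branch to any old $\omega_1$-tree. Can it create a Kurepa tree? One can ask for more. Chang's Conjecture implies that there are no Kurepa trees, and it is preserved by c.c.c.\ forcing of any size. So no Suslin tree creates a Kurepa tree over a model of Chang's Conjecture. By analogy with the L\'evy--Solovay theorem, one might expect this large cardinal property of $\omega_2$ to survive small closed forcing as well.

We show that it need not. We construct a model of GCH and Chang's Conjecture in which {\em every} small, nowhere c.c.c.\ forcing that adds no reals forces $\diamondsuit^+$ and creates a Kurepa tree. So, for small forcing notions without new reals, the c.c.c.\ preservation theorem for Chang's Conjecture is the best that ZFC can prove. In the same model every $\omega_1$-closed forcing, small or not, which adds a subset of $\omega_1$ and preserves $\omega_2$ creates a Kurepa tree. The model can also satisfy the forcing axiom $\MAp$. The full statement is Theorem 12. To our knowledge it was not known that a small $\omega_1$-closed forcing can create a Kurepa tree, or that any small $\omega_1$-preserving forcing can destroy Chang's Conjecture.

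In Section 2 we isolate a combinatorial principle, {\em ranked measuring}, which mentions neither trees nor forcing. Under this principle a Kurepa tree can be defined from any club of $\omega_1$ which has old initial segments and contains no old club. In Section 3 we show that ranked measuring can be forced by a proper iteration which adds no reals and no branches to $\omega_1$-trees. In Section 4 we carry out the iteration up to a large cardinal and prove the main theorem.

Several ingredients are borrowed. The notion of measuring a closed set and the forcing with closed initial segments and club promises are due to Moore; see [EMM]. The large open sets in Lemma 7 are his $N$-stationary open sets [M1], and their use for measuring many closed sets at once appears in [AK]. Moore [M2] also used an enumeration of $H(\omega_1)$ to compare the complexity of countable closed sets. The demand that a club control its own initial segments comes from the usual forcing for $\diamondsuit^+$ (see [CFM]). Lemmas 10 and 11 adapt known arguments for Chang's Conjecture (Silver and Baumgartner; see [DL]) and for forcing axioms (see [FMS]). What is new is the principle of ranked measuring, its effect on extensions, and the iteration theorem for it.

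We write $q\le p$ when $q$ is stronger than $p$. A forcing notion is $\omega_1$-closed if decreasing $\omega$-sequences have lower bounds. It is {\em nowhere c.c.c.}\ if there is an uncountable antichain below every condition. The letter $\lambda$ denotes a sufficiently large regular cardinal. For $a\subseteq\omega_1$, $\acc(a)$ is the set of nonzero $\delta<\omega_1$ with $\sup(a\cap\delta)=\delta$. A set $k\subseteq\delta$ is {\em closed in $\delta$} if $\acc(k)\cap\delta\subseteq k$. All clubs are clubs of $\omega_1$.

An $\omega_1$-tree has height $\omega_1$ and countable levels, branches are cofinal, and a Kurepa tree is an $\omega_1$-tree with at least $\omega_2$ branches. If there is a Kurepa tree, then there is one which is a downward closed subset of $2^{<\omega_1}$. The principle $\diamondsuit^+$ asserts that there are countable sets $\mathcal A_\delta$, $\delta<\omega_1$, such that for every $Y\subseteq\omega_1$ there is a club $C$ with $Y\cap\delta,\,C\cap\delta\in\mathcal A_\delta$ for all $\delta\in C$. Chang's Conjecture asserts that for every $F:[\omega_2]^{<\omega}\to\omega_2$ there is an uncountable $Y\subseteq\omega_2$, closed under $F$, with $Y\cap\omega_1$ countable. General references are [K] for forcing, [B], [A] and [S] for iterated and proper forcing, and [DL] and [C] for Chang's Conjecture.

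\section{Creating Kurepa Trees From a New Club}

\begin{definition}
A {\em ranking} is a sequence $\vec M=\langle M_\alpha:\alpha<\omega_1\rangle$ of countable elementary submodels of $H(\omega_1)$, with union $H(\omega_1)$, such that $M_\alpha\in M_\beta$ whenever $\alpha<\beta$. For $x\in H(\omega_1)$ let $\rho(x)$ be the least $\alpha$ with $x\in M_\alpha$.
\end{definition}

A ranking exists exactly when CH holds. Elementary submodels of $H(\omega_1)$ are transitive, so the $M_\alpha$ increase. A ranking remains a ranking in every extension with the same reals.

Let $\delta$ be a countable limit ordinal, let $a\subseteq\delta$, and let $k$ be closed in $\delta$. We say that $k$ {\em splits} $a$ if $a\cap k$ and $a\sm k$ are both unbounded in $\delta$. Otherwise $a$ {\em measures} $k$. If $a$ measures $k$, $a'\subseteq\delta$, and $a'\sm a$ is bounded in $\delta$, then $a'$ also measures $k$.

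\begin{definition}
Fix a ranking $\vec M$ and let $X\subseteq\omega_1$. A closed set $e\subseteq\omega_1$ {\em guards} $X$ if, for every $\delta\in\acc(e)$ and every $k$ which is closed in $\delta$ and splits $e\cap\delta$,
\[X\cap\delta\in M_{\rho(k)}\quad\mbox{and}\quad e\cap\delta\in M_{\rho(k)}.\]
{\em Ranked measuring}, $\RM(\vec M)$, is the statement that $\vec M$ is a ranking and every subset of $\omega_1$ is guarded by a club.
\end{definition}

\noindent{\bf Remark:}\quad Moore's principle Measuring asks for a club which measures, at each of its limit points $\delta$, a closed set $k_\delta$ given in advance. Here the club has to measure the closed sets which appear in the ranking earlier than $X\cap\delta$ or earlier than its own initial segment. The demand at $\delta$ therefore depends only on the fixed ranking and on what has happened below $\delta$. For this reason we do not meet the well-known difficulty of forcing Measuring without adding reals (see [EMM] and [AM]).

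\medskip

Let $\bar V\subseteq W$ be models with the same $\omega_1$. Call a club $K\in W$ {\em free over $\bar V$} if $K\cap\delta\in\bar V$ for every $\delta<\omega_1$ and $K$ contains no club of $\bar V$.

\begin{lemma}
Suppose that $\RM(\vec M)$ holds in $\bar V$, that $W\supseteq\bar V$ has the same $\omega_1$, and that $W$ contains a club which is free over $\bar V$.

(1) If $\omega_2^W=\omega_2^{\bar V}$, then there is a Kurepa tree in $W$.

(2) If $W$ is a generic extension of $\bar V$ by a small forcing, then $\diamondsuit^+$ holds in $W$.
\end{lemma}

\pf In $\bar V$ choose, for every $X\subseteq\omega_1$, a club $E_X$ which guards $X$. Now work in $W$. Let $K$ be free over $\bar V$, and put $M^\delta=M_{\rho(K\cap\delta)}$ for $\delta<\omega_1$. For $X\in\mathcal P(\omega_1)^{\bar V}$ let
\[C_X=\acc(E_X\cap K)\cap\acc(E_X\sm K).\]
The set $E_X\cap K$ is a club. The set $E_X\sm K$ is unbounded, since otherwise $K$ would contain a final segment of $E_X$. So $C_X$ is a club. If $\delta\in C_X$, then $K\cap\delta$ belongs to $\bar V$, is closed in $\delta$, and splits $E_X\cap\delta$. Hence
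\begin{equation}
X\cap\delta,\ E_X\cap\delta\in M^\delta\quad\mbox{for all }\delta\in C_X.\tag{$*$}
\end{equation}
Note that $M^\delta$ does not depend on $X$, and that $C_X\cap\delta$ is computed from $\delta$, $E_X\cap\delta$ and $K\cap\delta$.

(1) For $\xi<\omega_1$ let
\[b_X(\xi)=\langle\delta,\,X\cap\delta,\,E_X\cap\delta\rangle,\]
where $\delta$ is the largest element of $C_X\cup\{0\}$ which is $\le\xi$. For a fixed $\xi$, $(*)$ shows that $b_X(\xi)$ takes only countably many values as $X$ varies. The value $b_X(\xi)$ determines $C_X\cap(\xi+1)$, and therefore determines $b_X\res\xi$. Thus
\[T=\{b_X\res\xi:X\in\mathcal P(\omega_1)^{\bar V},\ \xi<\omega_1\},\]
ordered by inclusion, is an $\omega_1$-tree. Since $C_X$ is unbounded, $X$ can be recovered from the branch $b_X$. So $T$ has at least $\omega_2$ branches.

(2) Let $W=\bar V[H]$, where $H$ is generic for a forcing notion whose conditions are countable ordinals. Fix in $\bar V$ a bijection $\Gamma:\omega_1\times\omega_1\times2\to\omega_1$. For each $\delta<\omega_1$ let $\mathcal A_\delta$ be a countable elementary submodel of $H(\omega_1)^W$ which has $\delta$, $M^\delta$, $H\cap\delta$ and $\Gamma\res(\delta\times\delta\times2)$ as elements. Then $M^\delta\subseteq\mathcal A_\delta$, and in particular $K\cap\delta\in\mathcal A_\delta$.

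Given $Y\subseteq\omega_1$ in $W$, take a name $\dot y$ for its characteristic function and let
\[X=\{\Gamma(r,\xi,i):r\forces\dot y(\xi)=i\}\in\bar V.\]
Let $D$ be the set of $\delta<\omega_1$ such that for every $\xi<\delta$ there are $r\in H\cap\delta$ and $i<2$ with $\Gamma(r,\xi,i)\in X\cap\delta$. Then $D$ is a club, and so is $C=D\cap C_X$. Let $\delta\in C$. By $(*)$, the sets $X\cap\delta$ and $E_X\cap\delta$ are in $\mathcal A_\delta$. Hence so are $D\cap\delta$, $C_X\cap\delta$, and
\[Y\cap\delta=\{\xi<\delta:(\exists r\in H\cap\delta)\ \Gamma(r,\xi,1)\in X\cap\delta\}.\]
Thus $Y\cap\delta$ and $C\cap\delta$ are in $\mathcal A_\delta$.\quad$\Box$

\begin{theorem}
Suppose that $\RM(\vec M)$ holds in $\bar V$, and let $\RR$ be a forcing notion in $\bar V$.

(1) If $\RR$ is small, adds no reals and is nowhere c.c.c., then $\RR$ forces $\diamondsuit^+$ and the existence of a Kurepa tree. In particular this is true of $\Add$.

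(2) If $\RR$ is $\omega_1$-closed, preserves $\omega_2$ and forces that there is a new subset of $\omega_1$, then $\RR$ forces the existence of a Kurepa tree.
\end{theorem}

\pf In both cases $\RR$ preserves $\omega_1$ and $\omega_2$ and adds no bounded subsets of $\omega_1$. By Lemma 3 it suffices to find, in each generic extension $\bar V[H]$, a club $K$ which contains no club of $\bar V$.

(1) Let $\RR=\{r_\xi:\xi<\omega_1\}$, and let $\langle a_{\xi,\zeta}:\zeta<\omega_1\rangle$ be pairwise incompatible conditions below $r_\xi$. Put $f(\xi)=\zeta$ if $a_{\xi,\zeta}\in H$, and $f(\xi)=0$ if there is no such $\zeta$. Let $K$ be the club of countable ordinals closed under $f$. Given a club $C\in\bar V$ and a condition $r_\xi$, choose $\delta\in C$ above $\xi$. Then $a_{\xi,\delta}$ extends $r_\xi$ and forces $\delta\notin K$. By density $C\not\subseteq K$. Finally, $\Add$ is small because CH holds in $\bar V$.

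(2) Let $b\in2^{\omega_1}$ be new, and let $K$ be the club of countable ordinals closed under $\xi\mapsto\rho(b\res\xi)$. Suppose that $C\subseteq K$ is a club of $\bar V$. Then $b$ is a branch of
\[\{t\in2^{<\omega_1}:t\res\xi\in M_{\min(C\sm(\xi+1))}\mbox{ for all }\xi\le\mathrm{dom}(t)\},\]
which is an $\omega_1$-tree in $\bar V$. This contradicts Silver's lemma [Si] that an $\omega_1$-closed forcing adds no branches to $\omega_1$-trees.\quad$\Box$

\section{Forcing Ranked Measuring Without Adding Reals or Branches}

In this section $V$ is a model of CH and $\vec M$ is a fixed ranking in $V$. Guarding always refers to $\vec M$.

\begin{definition}
For $X\subseteq\omega_1$, a condition in $\QQ_X$ is a pair $\langle e,C\rangle$ where

(a) $e$ is a closed bounded subset of $\omega_1$ which guards $X$,

(b) $C$ is a club.

\noindent We let $\langle e',C'\rangle\le\langle e,C\rangle$ iff $e$ is an initial segment of $e'$, $e'\sm e\subseteq C$ and $C'\subseteq C$.
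\end{definition}

The largest condition is $\langle\emptyset,\omega_1\rangle$. Any condition $\langle e,C\rangle$ can be extended by adding to $e$ one arbitrarily large point of $C$, because this creates no new limit point. It can also be extended by intersecting $C$ with any club. So the union $E$ of the first components of a generic filter is closed and unbounded in the $\omega_1$ of the ground model, and $E\sm C$ is bounded for every ground model club $C$. As long as no reals are added, $E$ guards $X$.

\begin{definition}
A {\em guarding iteration} is a countable support iteration $\langle\PP_\gamma,\dot\QQ_\gamma:\gamma<\theta\rangle$ with limit $\PP=\PP_\theta$, together with a set $A\subseteq\theta$ and names $\langle\dot X_\gamma:\gamma\in A\rangle$, such that

(a) $0\in A$,

(b) if $\gamma\in A$, then $\dot X_\gamma$ is a $\PP_\gamma$-name for a subset of $\omega_1$, and $\PP_\gamma$ forces $\dot\QQ_\gamma=\QQ_{\dot X_\gamma}$,

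(c) if $\gamma\in\theta\sm A$, then $\PP_\gamma$ forces that $\dot\QQ_\gamma$ is $\omega_1$-closed.
\end{definition}

Clause (b) presupposes that $\vec M$ is still a ranking in $V^{\PP_\gamma}$. This is supplied by Lemma 8, which is proved by induction on the length of the iteration.

Conditions are countable partial functions on $\theta$, with the largest condition understood at coordinates outside the domain. For $r\in\PP$ we write $r(0)=\langle e^r,C^r\rangle$. For $\gamma\in A$ we let $\dot E_\gamma$ name the closed unbounded set added at stage $\gamma$. Call a name $\dot b$ {\em new below $p$} if $p$ forces that $\dot b$ is a function from $\omega_1^V$ to $2$, and for every $r\le p$ there is a $\zeta<\omega_1$ such that $r$ does not decide $\dot b(\zeta)$. The second clause says just that $p\forces\dot b\notin V$.

\begin{lemma}
Let $\PP$ be a guarding iteration, and let $N$ be a countable elementary submodel of $H(\lambda)$ which contains the iteration. Let $\delta=N\cap\omega_1$ and $p\in\PP\cap N$. Let $\mathcal K$ be a countable family of sets closed in $\delta$, and let $Z\subseteq2^\delta$ be countable. Then there is a decreasing sequence $\langle p_n:n\in\omega\rangle$ in $\PP\cap N$, with $p_0=p$, such that

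(1) every dense open subset of $\PP$ in $N$ contains some $p_n$,

(2) $\bigcup_{n\in\omega}e^{p_n}$ measures every member of $\mathcal K$,

(3) if $\dot b\in N$ is new below $p$ and $z\in Z$, then $p_n\forces\dot b(\zeta)\neq z(\zeta)$ for some $n\in\omega$ and some $\zeta<\delta$.
\end{lemma}

\pf Call $O\subseteq\delta$ {\em large} if $O$ is open in the order topology and meets every club which belongs to $N$. The set $\delta$ is large. For $r\in\PP\cap N$, the set $e^r$ is a bounded subset of $\delta$.

\medskip

{\bf Claim 7.1}\quad Let $O$ be large and let $r\in\PP\cap N$, $r\le p$.

(i) If $D\in N$ is dense in $\PP$, then there is an $r'\le r$ in $D\cap N$ with $e^{r'}\sm e^r\subseteq O$.

(ii) If $\dot b\in N$ is new below $p$ and $z\in2^\delta$, then there are $r'\le r$ in $N$ and $\zeta<\delta$ such that $e^{r'}\sm e^r\subseteq O$ and $r'\forces\dot b(\zeta)\ne z(\zeta)$.

Proof of Claim 7.1:\quad For $\xi<\omega_1$ obtain $r_\xi\le r$ by replacing $C^r$ with $C^r\sm(\xi+1)$. In case (i) choose $r_\xi^0=r_\xi^1\le r_\xi$ in $D$. In case (ii) choose $\zeta_\xi<\omega_1$ and $r^0_\xi,r^1_\xi\le r_\xi$ such that $r^i_\xi\forces\dot b(\zeta_\xi)=i$. By elementarity we may take these sequences to be in $N$. Then the club
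\[C=\{\nu\in\acc(\omega_1):e^{r^i_\xi}\subseteq\nu\mbox{ for all }\xi<\nu\mbox{ and }i<2\}\]
is in $N$. Choose $\nu\in C\cap O$. Since $O$ is open, there is a $\xi<\nu$ such that the interval $(\xi,\nu)$ is contained in $O$. As $\xi<\delta$, both conditions $r^i_\xi$ are in $N$, and
\[e^{r^i_\xi}\sm e^r\subseteq(\xi,\nu)\subseteq O.\]
In case (i) take $r'=r^0_\xi$. In case (ii) we have $\zeta_\xi<\delta$, and we take $\zeta=\zeta_\xi$ and $r'=r^i_\xi$ for $i=1-z(\zeta)$. This proves the claim.

\medskip

Let $\langle k_n:n\in\omega\rangle$ list $\mathcal K\cup\{\emptyset\}$. Also list in order type $\omega$ all {\em tasks}, where a task is either a dense open set as in (1) or a pair $\langle\dot b,z\rangle$ as in (3). We construct the $p_n$ together with large sets $O_0\supseteq O_1\supseteq\cdots$, starting from $p_0=p$ and $O_0=\delta$. Suppose that $p_n$ and $O_n$ are given.

Case 1:\quad The open set $O_n\sm k_n$ is large. Let $O_{n+1}=O_n\sm k_n$ and $p_n'=p_n$.

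Case 2:\quad Otherwise there is a club $C\in N$ with $C\cap O_n\subseteq k_n$. Let $O_{n+1}=O_n$, and obtain $p'_n\in N$ from $p_n$ by replacing $C^{p_n}$ with $C^{p_n}\cap C$.

In either case use Claim 7.1 to find $p_{n+1}\le p'_n$ in $N$ which fulfils the $n$-th task and satisfies $e^{p_{n+1}}\sm e^{p_n}\subseteq O_{n+1}$.

Clauses (1) and (3) hold by construction. Let $e=\bigcup_ne^{p_n}$. For each $n$ we have $e\sm e^{p_n}\subseteq O_{n+1}\cap C^{p'_n}$. This set is disjoint from $k_n$ in Case 1 and contained in $k_n$ in Case 2. So $e$ measures $k_n$.\quad$\Box$

\bigskip

An arbitrary sequence given by Lemma 7 need not have a lower bound. We shall use one which measures all closed sets up to some level of the ranking and whose transitive collapse appears at the very next level. Every later club is almost contained in $E_0$, so this one choice serves all coordinates of the iteration.

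\begin{lemma}
Let $\PP$, $N$, $\delta$, $p$ and $Z$ be as in Lemma 7. Then there is a decreasing sequence $\langle p_n:n\in\omega\rangle$ in $\PP\cap N$, with $p_0=p$, which satisfies (1) and (3) of Lemma 7 and has a lower bound in $\PP$. Consequently $\PP$ is proper, adds no new $\omega$-sequences of ordinals, and adds no new branches to downward closed $\omega_1$-trees $T\subseteq2^{<\omega_1}$ of $V$.
\end{lemma}

\pf We first derive the consequences from the first assertion. Let $q$ be a lower bound of such a sequence. By (1), $q$ is $(N,\PP)$-generic and decides all values of every name in $N$ for an $\omega$-sequence of ordinals. This gives the first two consequences. Suppose that $p$ forces $\dot b\in2^{\omega_1}$ to be a new branch of $T$. Choose $N$ with $p,\dot b\in N$ and let $Z=T\cap2^\delta$. By (3), $q$ forces $\dot b\res\delta\notin T$, a contradiction.

We prove the first assertion by induction on the length $\theta$. So we may assume that no $\PP_\gamma$ with $\gamma<\theta$ adds $\omega$-sequences of ordinals.

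Let $\pi:N\to\bar N$ be the transitive collapse. Then $\bar N\in H(\omega_1)$, $\pi(\omega_1)=\delta$, and $\pi$ fixes every element of $N\cap H(\omega_1)$. In particular $\pi$ fixes $e^r$ for $r\in\PP\cap N$. Choose $\alpha<\omega_1$ with $\bar N,Z\in M_\alpha$, and let
\[\mathcal K=\{k\in M_\alpha:k\subseteq\delta\mbox{ and }k\mbox{ is closed in }\delta\}.\]
Then $\mathcal K\in M_{\alpha+1}$.

The conclusion of Lemma 7 for a sequence $\langle p_n:n\in\omega\rangle$ can be expressed as a property of $\langle\pi(p_n):n\in\omega\rangle$. Indeed, being dense open, being new below $p$ and forcing an atomic formula are all expressed by the satisfaction relation of $\bar N$, and the remaining quantifiers range over $\omega$, $\bar N$, $\mathcal K$ and $Z$. So this property is first order over $H(\omega_1)$ in the parameters $\bar N$, $\pi(\PP)$, $\pi(p)$, $\mathcal K$ and $Z$, which all belong to $M_{\alpha+1}$. By Lemma 7 some sequence has the property. Since $M_{\alpha+1}\prec H(\omega_1)$, we can fix $\langle p_n:n\in\omega\rangle$ as in Lemma 7 such that in addition
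\[\langle\pi(p_n):n\in\omega\rangle\in M_{\alpha+1}.\]

For $\gamma\in A\cap N$ let
\begin{align*}
X^*_\gamma&=\{\xi<\delta:(\exists n)\ p_n\forces\xi\in\dot X_\gamma\},\\
E^*_\gamma&=\{\xi<\delta:(\exists n)\ p_n\forces\xi\in\dot E_\gamma\}.
\end{align*}

{\bf Claim 8.1}\quad Let $\gamma\in A\cap N$. If $k$ is closed in $\delta$ and splits $E^*_\gamma$, then $X^*_\gamma,E^*_\gamma\in M_{\rho(k)}$.

Proof of Claim 8.1:\quad The two sets are definable in $H(\omega_1)$ from $\bar N$, elements of $\bar N$, and $\langle\pi(p_n):n\in\omega\rangle$. So they belong to $M_{\alpha+1}$. It suffices to show that $E^*_\gamma$ measures every member of $\mathcal K$, for then $k\notin M_\alpha$ and $M_{\alpha+1}\subseteq M_{\rho(k)}$.

By (1), for each $\xi<\delta$ some $e^{p_n}$ has an element above $\xi$. Hence $E_0^*=\bigcup_ne^{p_n}$, and this set measures every member of $\mathcal K$ by (2). Let $\gamma>0$. In $V^{\PP_\gamma}$ the cardinal $\omega_1$ is preserved and $E_0$ is a club. So it is forced that $\dot E_\gamma\sm\dot E_0$ is bounded in $\omega_1^V$. By (1) and elementarity there are $n\in\omega$ and $\xi<\delta$ with $p_n\forces\dot E_\gamma\sm\dot E_0\subseteq\xi$. Then $E^*_\gamma\sm E^*_0\subseteq\xi$, so $E^*_\gamma$ also measures every member of $\mathcal K$. This proves the claim.

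\medskip

We now define a condition $q$ with domain $N\cap\theta$ by recursion, keeping $q\res\gamma\le p_n\res\gamma$ for all $n$. The domain of each $p_n$ is a subset of $N$, so limit stages and coordinates outside $N$ need no attention. Let $\gamma\in N\cap\theta$ and suppose that $q\res\gamma$ has been defined. It forces that $\langle p_n(\gamma):n\in\omega\rangle$ is decreasing. We show that it forces this sequence to have a lower bound in $\dot\QQ_\gamma$, and then let $q(\gamma)$ name one. For $\gamma\notin A$ this follows from $\omega_1$-closure.

Let $\gamma\in A$, and let $G_\gamma\subseteq\PP_\gamma$ be generic with $q\res\gamma\in G_\gamma$. Let $X_\gamma$ and $\langle e_n,C_n\rangle$ be the interpretations of $\dot X_\gamma$ and $p_n(\gamma)$, and put $e=\bigcup_ne_n$. By (1), every dense open subset of $\PP_\gamma$ in $N$ contains some $p_n\res\gamma$, and all these conditions are in $G_\gamma$. Therefore
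\[N[G_\gamma]\cap\omega_1=\delta\quad\mbox{and}\quad X_\gamma\cap\delta=X^*_\gamma.\]
Since $e_n,C_n\in N[G_\gamma]\prec H(\lambda)^{V[G_\gamma]}$, each $e_n$ is a bounded subset of $\delta$ and each $C_n$ contains $\delta$.

For $\xi<\delta$ consider the set of $r\in\PP$ such that $r\res\gamma$ forces the first component of $r(\gamma)$ to have an element above $\xi$, and decides whether $\xi$ belongs to that component. This set is dense open and belongs to $N$, so it contains some $p_n$. Such a $p_n$ forces $\xi\in\dot E_\gamma$ if $\xi\in e_n$, and forces $\xi\notin\dot E_\gamma$ otherwise. It follows that $e$ is unbounded in $\delta$ and that $e=E^*_\gamma$.

The set $e\cup\{\delta\}$ is closed, and we check that it guards $X_\gamma$ in $V[G_\gamma]$. At a limit point below $\delta$ the requirement is inherited from some $e_n$. At $\delta$ it is Claim 8.1, because every subset of $\delta$ in $V[G_\gamma]$ belongs to $V$. So
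\[\Big\langle e\cup\{\delta\},\ \bigcap_{n\in\omega}C_n\Big\rangle\]
is a condition in $\QQ_{X_\gamma}$. It extends each $\langle e_n,C_n\rangle$, since $e\sm e_n\subseteq C_n$ and $\delta\in C_n$. This completes the construction of $q$.\quad$\Box$

\section{Creating Kurepa Trees Over a Model of Chang's Conjecture}

Let $V$ be a model of GCH, let $\kappa$ be strongly inaccessible in $V$, and let $\vec M$ be a ranking in $V$. Fix $h:\kappa\to V_\kappa$ such that every element of $V_\kappa$ equals $h(\gamma)$ for unboundedly many odd ordinals $\gamma$. If $\kappa$ is supercompact, let $h$ agree with a Laver function [L] on the limit ordinals. We define a guarding iteration $\PP$ of length $\kappa$, in which $A$ consists of $0$ and the odd ordinals.

(a) Let $X_0=\emptyset$. For odd $\gamma$ let $\dot X_\gamma=h(\gamma)$ if this is a $\PP_\gamma$-name for a subset of $\omega_1$, and let $\dot X_\gamma$ name the empty set otherwise.

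(b) For an even successor $\gamma$ let $\dot\QQ_\gamma$ name the collapse of $\omega_1+\gamma$ to $\omega_1$ with countable conditions.

(c) For a limit $\gamma>0$ let $\dot\QQ_\gamma=h(\gamma)$ if this is a $\PP_\gamma$-name for an $\omega_1$-closed forcing, and let $\dot\QQ_\gamma$ be trivial otherwise.

As usual we use names of minimal rank in conditions, so that $\PP_\gamma\in V_\kappa$ for $\gamma<\kappa$ and $\PP=\bigcup_{\gamma<\kappa}\PP_\gamma$. Let $G\subseteq\PP$ be $V$-generic, let $G_\gamma=G\cap\PP_\gamma$, and let $\bar V=V[G]$.

We use three standard facts about countable support iterations (see [B], [A] and [S, Chapter III]).

(F1) If $\iota$ is strongly inaccessible and $|\PP_\gamma|<\iota$ for all $\gamma<\iota$, then $\PP_\iota$ has the $\iota$-c.c.

(F2) If $\PP_\gamma$ is proper, then in $V[G_\gamma]$ the quotient $\PP/G_\gamma$ is equivalent to the countable support iteration of the remaining iterands.

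(F3) If all iterands are forced to be proper, then the iteration is proper. Moreover, let $\beta<\gamma$, and let $N$ be a countable elementary submodel of a sufficiently large $H(\mu)$ containing $\beta$ and the iteration up to $\gamma$. Then every $(N,\PP_\beta)$-generic condition equals $q\res\beta$ for some $(N,\PP_\gamma)$-generic $q$.

All our iterands are proper. For $\gamma\in A$ this is Lemma 8, applied in $V[G_\gamma]$ to an iteration of length one.

\begin{lemma}
The models $V$ and $\bar V$ have the same $\omega$-sequences of ordinals. In $\bar V$ we have $\kappa=\omega_2$, GCH and $\RM(\vec M)$, and there are no Kurepa trees.
\end{lemma}

\pf The first assertion is part of Lemma 8. It implies that CH holds in $\bar V$ and that $\vec M$ is a ranking there. By (F1) and (b), $\kappa$ becomes $\omega_2$. There are at most $\kappa^\mu$ nice names for subsets of an infinite cardinal $\mu$. In $V$ this number is $\kappa$ for $\mu=\omega_1$ and $\mu^+$ for $\mu\ge\kappa$. So GCH holds in $\bar V$.

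By the $\kappa$-c.c., each $X\subseteq\omega_1$ in $\bar V$ has a $\PP_\beta$-name in $V_\kappa$ for some $\beta<\kappa$. This name is $\dot X_\gamma$ for some odd $\gamma>\beta$, and the club $E_\gamma$ guards $X$ in $\bar V$. Hence $\RM(\vec M)$ holds.

Let $T\subseteq2^{<\omega_1}$ be a downward closed $\omega_1$-tree in $\bar V$. Then $T\in V[G_\gamma]$ for some odd $\gamma<\kappa$. By (F2), $\bar V$ is an extension of $V[G_\gamma]$ by a guarding iteration. By Lemma 8, all branches of $T$ in $\bar V$ lie in $V[G_\gamma]$. In that model $2^{\omega_1}<\kappa$, so $T$ has at most $\omega_1$ branches in $\bar V$.\quad$\Box$

\bigskip

Let $\mathfrak A=\langle V_\kappa,\in,\ldots\rangle$ be a structure for a countable language. A set $I\subseteq\kappa$ is a {\em good set of indiscernibles} for $\mathfrak A$ if, for every $\iota\in I$, the set $V_\iota$ is the universe of an elementary substructure of $\mathfrak A$, and $I\sm\iota$ is a set of indiscernibles for $\langle\mathfrak A,x\rangle_{x\in V_\iota}$. The inaccessible cardinal $\kappa$ is {\em $\omega_1$-Erd\H{o}s} if every such $\mathfrak A$ has a good set of indiscernibles of order type $\omega_1$. The members of such a set are strongly inaccessible. The least $\kappa$ with $\kappa\to(\omega_1)^{<\omega}_2$ is $\omega_1$-Erd\H{o}s, and so is every measurable cardinal. See [DJK] and [DL].

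\begin{lemma}
If $\kappa$ is $\omega_1$-Erd\H{o}s in $V$, then Chang's Conjecture holds in $\bar V$.
\end{lemma}

\pf Work in $V$. Let $\dot F$ be a name for a function from $[\kappa]^{<\omega}$ to $\kappa$, and let $p_0\in\PP$. We find an extension of $p_0$ which forces the required set to exist. For $a\in[\kappa]^{<\omega}$ choose a function $v_a$, defined on a maximal antichain of $\PP$, such that $r\forces\dot F(a)=v_a(r)$ for all $r\in\mathrm{dom}(v_a)$. By the $\kappa$-c.c., $v_a\in V_\kappa$. Let $\mathfrak A$ be the expansion of $\langle V_\kappa,\in\rangle$ by a well-ordering of $V_\kappa$, the iteration, the map $a\mapsto v_a$ and the constant $p_0$. Let $I$ be a good set of indiscernibles for $\mathfrak A$ of order type $\omega_1$. For $\iota\in I$ we have $\PP_\gamma\in V_\iota$ for all $\gamma<\iota$. So $\PP_\iota=\PP\cap V_\iota$, and $\PP_\iota$ has the $\iota$-c.c.\ by (F1).

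A {\em block} is a nonempty countable subset of $I$ with no largest element. For a block $J$ let $N_J$ be its Skolem hull in $\mathfrak A$. Each element of $N_J$ lies in $V_\iota$ for some $\iota\in J$. Write $J\sqsubset J'$ if $J$ is a proper initial segment of $J'$. Call $p\in\PP$ {\em $J$-generic} if $D\cap N_J$ is predense below $p$ for every maximal antichain $D$ of $\PP$ in $N_J$.

\medskip

{\bf Claim 10.1}\quad If $J\sqsubset J'$ are blocks and $\iota=\min(J'\sm J)$, then $N_{J'}\cap V_\iota=N_J$.

Proof of Claim 10.1:\quad Clearly $N_J\subseteq N_{J'}\cap V_\iota$. Let $x=t(\vec a,\vec b)\in V_\iota$, where $t$ is a Skolem term and $\vec a$, $\vec b$ are increasing tuples from $J$ and $J'\sm J$ respectively. Choose increasing tuples $\vec c$ from $I$ above $\vec b$, and $\vec d$ from $J$ above $\vec a$, both of the same length as $\vec b$. Indiscernibility over the parameters $x$ and $\vec a$ gives $t(\vec a,\vec b)=t(\vec a,\vec c)$. The tuples $(\vec a,\vec b,\vec c)$ and $(\vec a,\vec d,\vec b)$ have the same type, so $t(\vec a,\vec d)=t(\vec a,\vec b)=x$. Hence $x\in N_J$.

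\medskip

{\bf Claim 10.2}\quad Let $J$ be a block, let $\iota\in J$, and let $q$ be $(N_J,\PP_\iota)$-generic. Then there is a $J$-generic $q'\in\PP_{\sup J}$ with $q'\res\iota=q$.

Proof of Claim 10.2:\quad Let $\iota=\iota_0<\iota_1<\cdots$ be cofinal in $J$. For regular uncountable $\mu\in N_J$ we have $N_J\cap H(\mu)\prec H(\mu)$. So (F3) gives $(N_J,\PP_{\iota_n})$-generic conditions $q_n$ with $q_0=q$ and $q_{n+1}\res\iota_n=q_n$. Let $q'=\bigcup_nq_n$. A maximal antichain of $\PP$ in $N_J$ belongs to some $V_{\iota_n}$, and is then a maximal antichain of $\PP_{\iota_n}$. Thus $q'$ is $J$-generic.

\medskip

{\bf Claim 10.3}\quad If $p$ is $J$-generic, then there are a block $J'\sqsupset J$ and a $J'$-generic $p'\le p$.

Proof of Claim 10.3:\quad Let $\sigma=\sup I$. As $\sigma$ has cofinality $\omega_1$, there is an $\iota\in I$ above all elements of $J\cup(\mathrm{dom}(p)\cap\sigma)$. Let $J'$ consist of $J$ and the first $\omega$ elements of $I\sm\iota$. Let $D\in N_{J'}$ be a maximal antichain of $\PP_\iota$. By the $\iota$-c.c., $D\in V_\iota$, so $D\in N_J$ by Claim 10.1. Since $D$ is also maximal in $\PP$, the set $D\cap N_J$ is predense below $p$. It is a subset of $\PP_\iota$, so it is predense below $p\res\iota$. This shows that $p\res\iota$ is $(N_{J'},\PP_\iota)$-generic. By Claim 10.2 there is a $J'$-generic $q'\in\PP_{\sup J'}$ with $q'\res\iota=p\res\iota=p\res\sigma$. Then $p'=q'\cup(p\res[\sigma,\kappa))$ is as required.

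\medskip

Let $J_0$ be any block and let $\iota\in J_0$. We have $p_0\in N_{J_0}\cap\PP_\iota$. By the properness of $\PP_\iota$ and Claim 10.2 there is a $J_0$-generic $p\le p_0$. Suppose that $p\in G$ and work in $V[G]$. Call a block $J$ {\em caught} if $G$ meets $D\cap N_J$ for every maximal antichain $D$ of $\PP$ in $N_J$. Then $J_0$ is caught.

If $J$ is caught, then some member of $G$ forces this, and that condition and all its extensions are $J$-generic. By Claim 10.3 and density there is a caught block $J'\sqsupset J$. The union of a countable $\sqsubset$-chain of caught blocks is in $V$ by Lemma 9. It is again a caught block, because its hull is the union of their hulls. So there is a $\sqsubset$-increasing sequence $\langle J_\xi:\xi<\omega_1\rangle$ of caught blocks starting with $J_0$. Let
\[Y=\kappa\cap\bigcup_{\xi<\omega_1}N_{J_\xi}.\]
Then $Y$ is uncountable, while $Y\cap\omega_1=N_{J_0}\cap\omega_1$ is countable by Claim 10.1. If $a\in[Y]^{<\omega}$, then $v_a\in N_{J_\xi}$ for some $\xi$. There is an $r\in G\cap\mathrm{dom}(v_a)\cap N_{J_\xi}$, and so $F(a)=v_a(r)\in Y$. Hence $Y$ is closed under $F$.\quad$\Box$

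\bigskip

Recall the axiom $\MAp$ from [FMS]. It says that if $\RR$ is $\omega_1$-closed, $D_\xi\subseteq\RR$ is dense for each $\xi<\omega_1$, and $\dot S$ is an $\RR$-name for a stationary subset of $\omega_1$, then there is a filter $g\subseteq\RR$ which meets every $D_\xi$ and for which $\{\xi:(\exists r\in g)\ r\forces\xi\in\dot S\}$ is stationary.

\begin{lemma}
If $\kappa$ is supercompact in $V$, then $\MAp$ holds in $\bar V$.
\end{lemma}

\pf Let $\RR$, $\langle D_\xi:\xi<\omega_1\rangle$ and $\dot S$ be given in $\bar V$. Take a name $\dot\RR$ for $\RR$ which every condition forces to be $\omega_1$-closed, and a sufficiently large cardinal $\mu$. By the choice of $h$ there is an elementary embedding $j:V\to V'$ with critical point $\kappa$ such that $j(\kappa)>\mu$, $V'$ is closed under $\mu$-sequences, and $j(h)(\kappa)=\dot\RR$. By (c), (F2) and (F3), $j(\PP)$ factors in $V'$ as $\PP*\dot\RR*\dot{\mathbb T}$, where $\dot{\mathbb T}$ is forced to be proper.

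Let $H*H'$ be generic for $\RR*\dot{\mathbb T}$ over $\bar V$, and lift $j$ to an embedding of $\bar V$ into $V''=V'[G*H*H']$. By the closure of $V'$, the map $j\res\RR$ is in $V''$. Hence so is the filter $g$ on $j(\RR)$ generated by $j[H]$. This filter meets every $j(D_\xi)$. The set $S=\dot S_H$ is stationary in $\bar V[H]$, hence in $V'[G*H]$, and hence in $V''$ by the properness of $\mathbb T$. Each $\xi\in S$ is forced into $j(\dot S)$ by a member of $g$. Since $j$ fixes $\omega_1$, elementarity gives the required filter in $\bar V$.\quad$\Box$

\begin{theorem}
Let $V$ be a model of GCH in which $\kappa$ is strongly inaccessible. There is a proper forcing extension $\bar V$ of $V$, with the same reals, in which GCH holds, $\kappa=\omega_2$, there are no Kurepa trees, and the following are true.

(1) Every small, nowhere c.c.c.\ forcing which adds no reals forces $\diamondsuit^+$ and creates a Kurepa tree. In particular $\Add$ does so.

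(2) Every $\omega_1$-closed forcing which preserves $\omega_2$ and forces that there is a new subset of $\omega_1$ creates a Kurepa tree.

(3) If $\kappa$ is $\omega_1$-Erd\H{o}s in $V$, then Chang's Conjecture holds, and for every small forcing $\RR$ which adds no reals the following are equivalent:
\begin{itemize}
\item[(a)] $\RR$ is nowhere c.c.c.,
\item[(b)] $\RR$ forces $\diamondsuit^+$,
\item[(c)] $\RR$ forces that there is a Kurepa tree,
\item[(d)] $\RR$ forces that Chang's Conjecture fails.
\end{itemize}

(4) If $\kappa$ is supercompact in $V$, then $\MAp$ holds, together with the conclusions of (3).
\end{theorem}

\pf Let $\bar V$ be the model constructed in this section. The opening assertions follow from Lemmas 8 and 9. Parts (1) and (2) follow from Lemma 9 and Theorem 4.

In (3), Chang's Conjecture holds by Lemma 10. The implication from (a) to (b) is (1), and the implications from (b) to (c) and from (c) to (d) are classical. Suppose that (a) fails. Then $\RR$ is c.c.c.\ below some condition $r$. Since c.c.c.\ forcing preserves Chang's Conjecture, $r$ forces it, and (d) fails.

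Part (4) follows from Lemma 11, since a supercompact cardinal is $\omega_1$-Erd\H{o}s.\quad$\Box$

\bigskip

\noindent{\bf Remarks:}\quad (1) The hypotheses of parts (1)--(3) are optimal. If there are no Kurepa trees, then $\omega_2$ is inaccessible in $L$, by a theorem of Solovay. If Chang's Conjecture holds, then there is an $\omega_1$-Erd\H{o}s cardinal in the core model [DJK]. Both inner models satisfy GCH. So the theory ``GCH, there are no Kurepa trees, and $\Add$ forces $\diamondsuit^+$'' is equiconsistent with an inaccessible cardinal. With Chang's Conjecture added, it is equiconsistent with an $\omega_1$-Erd\H{o}s cardinal.

(2) Baumgartner and Taylor [BT] showed that a small forcing can destroy all $\omega_2$-saturated ideals on $\omega_1$. Theorem 12(4) gives a model in which a small forcing destroys all presaturated ones. Indeed, $\MAp$ implies that the nonstationary ideal on $\omega_1$ is presaturated (see [FMS] and [C]). But if $T$ is a Kurepa tree, then no countably complete ideal on $\omega_1$ is presaturated. For if $j$ is the generic embedding, then the old branches of $T$ inject into level $\omega_1$ of $j(T)$, which is countable, and so $\omega_2$ is collapsed.

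(3) Martin's Axiom does not prevent the phenomenon. Let $\bar V$ be as in Theorem 12(3), let $\mathbb S$ be a c.c.c.\ forcing for $\mathrm{MA}+2^\omega=\omega_2$, and let $\RR$ be $\Add$ as computed in $\bar V$. By Easton's lemma, $\RR$ adds no reals over $\bar V^{\mathbb S}$, and $\mathbb S$ remains c.c.c.\ in $\bar V^{\RR}$. So $\bar V^{\mathbb S}$ satisfies $\mathrm{MA}_{\omega_1}$ and Chang's Conjecture, and the small forcing $\RR$ creates a Kurepa tree over it.

\section{Questions}

Theorem 12(4) and the last remark show that two familiar forcing axioms do not stop a small forcing from creating Kurepa trees. We do not know what happens under the strongest ones.

\begin{question}
Does PFA, or Martin's Maximum, imply that no small $\omega_1$-preserving forcing creates a Kurepa tree?
\end{question}

A model for the next question could contain no Suslin trees.

\begin{question}
Is there a model of CH and Chang's Conjecture in which every atomless small forcing which adds no reals creates a Kurepa tree?
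\end{question}

The proof of Lemma 7 has no limit stages, and it does not lift directly to larger cardinals.

\begin{question}
Is there a model of GCH with no $\omega_2$-Kurepa trees over which one Cohen subset of $\omega_2$ creates such a tree?
\end{question}

\end{document}
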